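# List Size Bounds for Random Linear Codes: The Dependence on the Field Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random linear code over $\mathbb F_q$ of rate $1-h_q(p)-\varepsilon$ has average radius list size of order $1/\varepsilon$. For a fixed radius $p$ and growing $q$, Yuan and Zhu placed the leading constant between $\Omega(1)$ and $O(q/\ln q)$. We prove that it equals
$$\frac{p^2}{h_2(p)}\log_2 q+O_p(1).$$
We also determine it up to an absolute constant factor for all $p<1-q^{-1/10}$, and up to a power of $\ln q$ for all $p\le 1-2/q$.

For list decoding, we prove that the smallest list size that suffices for all $q$ and $p$ simultaneously is $\Theta(1/\varepsilon^2)$. This answers a question of Epelbaum, Leonov and Mosheiff. When $q\ge\varepsilon^{-11}$, we show that list size $O(1/\varepsilon)$ suffices, with an absolute constant.

## 1 Introduction

A code $\mathcal C\subseteq\mathbb F_q^n$ is $(p,L)$ *list decodable* if no Hamming ball of radius $pn$ contains $L$ codewords. It is $(p,L)$ *average radius list decodable* if no $L$ distinct codewords have average distance at most $pn$ from a common center. For $0<p<1-1/q$, both notions have capacity $1-h_q(p)$, where
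$$h_q(p):=p\log_q(q-1)-p\log_qp-(1-p)\log_q(1-p).$$
We ask how the list size of a random linear code of rate $1-h_q(p)-\varepsilon$ depends on $q$.

For fixed $p$ and $q$, list decoding is well understood. Guruswami, Håstad and Kopparty [GHK11] obtained list size $O_{p,q}(1/\varepsilon)$. The lower bound of [GLM+22] and the upper bounds of Yuan and Zhu [YZ26] and Silas [Sil26] determine it as $h_q(p)/\varepsilon+O_{p,q}(1)$.

**The leading constant.** Let $L_{p,q}(\varepsilon)$ be the least $L$ for which the code is $(p,L)$ average radius list decodable with high probability. We write $K(p,q)$ for a limit point of $\varepsilon L_{p,q}(\varepsilon)$ as $\varepsilon\to0$. Every bound on $K(p,q)$ below holds for all such limit points.

Guruswami et al. [GLM+22] proved $K(p,q)\ge h_q(p)$, with equality for $q=2$, and conjectured equality in general. Guruswami, Li and Singhal [GLS26] proved that $K(p,q)$ is finite. Yuan and Zhu [YZ26] disproved the conjecture and showed that $K(p,q)\le(q-1)h_q(p)/\ln q$. Their upper and lower bounds have the same order when $p=1-c/q$ with $c>1$ fixed. At a fixed radius, however, their lower bound stays bounded as $q$ grows.

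**Uniform bounds.** One can also ask for list sizes valid for all $\varepsilon$. Kumar and Mon [KM26] proved the bound $O(q/\varepsilon)$, and [YZ26] gives $O(q/(\varepsilon\ln q))$. Epelbaum, Leonov and Mosheiff [ELM26] showed that no bound $C/\varepsilon$ with an absolute constant $C$ holds, even for ordinary list decoding. In their examples, list size $L$ can require a gap of $\Omega(1/(\sqrt L\ln L))$. They left the following question open.

**Question 1.1** ([ELM26]). Is a gap of $O(1/\sqrt L)$ enough for list size $L$, uniformly in $q$ and $p$?

We determine $K(p,q)$ up to an additive constant at every fixed radius. We also answer Question 1.1 affirmatively and prove a matching lower bound.

### 1.1 Overview of Our Approach and Contributions

Probabilities are taken as $n\to\infty$ with $p,q,\varepsilon$ fixed. Implied constants are absolute unless indicated otherwise.

#### 1.1.1 The leading constant at a fixed radius

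We use the type framework of [MRR+20, GLM+22]. After subtracting the center, a list becomes a set $S$ of points in an affine space, and a random coordinate becomes a random affine function $\phi$. The list can occur only if $\phi$ has enough entropy on every subspace of differences. Under this condition we maximize the *excess* $\sum_{x\in S}(p-\Pr[\phi(x)\ne0])$.

The bad lists of [YZ26, ELM26] are built from lines through a common point. We use skew lines instead. Each has excess $p$ and falls short of the required entropy by about $h_2(p)$ bits. The center is unconstrained, which allows a total shortfall of about $p\log_2q$ bits. We can therefore use about $p\log_2q/h_2(p)$ lines.

For the upper bound, we split $S$ into layers according to the entropy shortfall per dimension. If a layer has too much excess, it contains a weighted subset that is evenly spread over a space of dimension at least three. Lemma 4.6 shows that the differences in such a subset have too little entropy. Only lines with many points remain. Their directions behave almost like independent random variables, which lets us count them.

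**Theorem 1.2.** *Fix $p_0>0$. For every prime power $q$ and $p_0\le p<1-q^{-1/10}$,*
$$K(p,q)=\frac{p^2}{h_2(p)}\log_2q+O_{p_0}\!\left(\frac1{1-p}\right).$$

For example, $K(1/2,q)=\frac14\log_2q+O(1)$.

#### 1.1.2 Bounds at every radius

The layer argument also applies to small radii. Near $1-1/q$, we combine it with the second moment computation behind the Johnson bound.

**Theorem 1.3.** *Let $q$ be a prime power.*

1. *If $0<p<1-q^{-1/10}$, then $K(p,q)=\Theta\big(h_q(p)^2\log_2q/h_2(p)\big)$.*
2. *If $1-q^{-1/10}\le p<1-1/q$, then $K(p,q)=O\big((\ln q)^6/(1-p)\big)$.*

For $p\le1-2/q$, the second bound matches the lower bound $\Omega(1/((1-p)\ln q))$ of [YZ26] up to a power of $\ln q$. We do not remove this factor or give a matching lower bound for $p>1-2/q$. The exact value of $K(p,q)$ for a fixed $q\ge3$ also remains open.

#### 1.1.3 Uniform bounds for list decoding

In ordinary list decoding, every point has excess bounded below, and the same tools bound the number of points. The matching example is a Baer subplane, a familiar source of small Furstenberg sets [Wol99].

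**Theorem 1.4.** *There is an absolute constant $C$ with the following property. For every prime power $q$, $0<p<1-1/q$ and $0<\varepsilon<1-h_q(p)$, a random linear code of rate $1-h_q(p)-\varepsilon$ is, with high probability,*

1. *$(p,\lceil C/\varepsilon^2\rceil)$ list decodable;*
2. *$(p,\lceil C/\varepsilon\rceil)$ list decodable if $q\ge\varepsilon^{-11}$.*

*Conversely, for every sufficiently small $\varepsilon$ there are $q$ and $p$ for which, with high probability, some ball of radius $pn$ contains more than $1/(100\varepsilon^2)$ codewords.*

Since $h_q(p)\le p+1/\log_2q$, part 2 shows that a random linear code of rate $R$ is $(1-R-\varepsilon,O(1/\varepsilon))$ list decodable for $q\ge2^{22/\varepsilon}$. The field sizes in [AGL24] and [GG26] are $2^{O(1/\varepsilon^2)}$ and $2^{O(\log(1/\varepsilon)/\varepsilon)}$, respectively. Those results also cover average radius list decoding, which this consequence does not.

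**Organization.** Section 2 reduces the problem to an entropy question, and Section 3 gives the two constructions. Section 4 develops the main tools and a first upper bound. Sections 5, 6 and 7 complete the proofs of Theorems 1.2, 1.3 and 1.4, respectively.

## 2 Preliminaries

A random linear code of rate $R$ is a uniformly random subspace of $\mathbb F_q^n$ of dimension $\lfloor Rn\rfloor$. We use the following known bounds.

**Theorem 2.1** ([GLM+22, YZ26]). *For $0<p<1-1/q$ and $0<\varepsilon<1-h_q(p)$,*
$$L_{p,q}(\varepsilon)\le\frac{(q-1)(h_q(p)+\varepsilon)}{\varepsilon\ln q}+1.$$
*Moreover, $K(p,q)\ge h_q(p)$, and for every integer $s\ge1$,*
$$K(p,q)\ge ph_q'(p)+p^s\big(1+(s-1)(1-1/q)h_q'(p)\big).$$

For $p\ge1/2$, the choice $s=\lceil1/(1-p)\rceil$ gives $K(p,q)=\Omega(h_q'(p)/(1-p))$.

### 2.1 Notation

Write $\operatorname{rk}(A)$ for the dimension of the span of $A$, and $x_+:=\max\{x,0\}$. Given $p$ and $q$, put
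$$a:=1-p,\qquad\lambda:=\frac{(q-1)a}{p},\qquad\Lambda:=\ln\lambda=h_q'(p)\ln q,$$
$$\Gamma:=h_q(p)\ln q,\qquad\kappa:=h_2(p)\ln2,\qquad\omega:=\ln\frac{q-1}{qp}.$$
These satisfy
$$\Gamma=\ln\tfrac1a+p\Lambda=\kappa+p\ln(q-1),\qquad\Lambda=\omega+\ln(qa),\qquad\ln q-\Gamma=a\Lambda-\omega.\tag{1}$$
We also have $0<\omega\le\Lambda$, $\lambda\ge qa$, $p\ln q\le\Gamma\le\ln q$ and $\kappa\ge a\ln(1/a)\ge ap$. If $\lambda$ is large, then $e^\omega=1+\frac{\lambda-1}q\ge(1+\frac1{q-1})^8$, and hence
$$\omega\ge\tfrac89\ln(1/p)\ge a/2.\tag{2}$$

We need one fact about matroid polytopes.

**Lemma 2.2** ([Edm70]). *Give nonnegative weights $w$ to a finite family of vectors. Suppose that the vectors outside each subspace of codimension $i$ have total weight at least $i$. Then there is a random basis from the family that contains each $x$ with probability at most $w(x)$.*

*Proof.* Assign costs $c\ge0$. In a greedy basis, the number of elements of cost above $t$ is the codimension of $\operatorname{span}\{x:c(x)\le t\}$, which is at most $w(\{c>t\})$. Integrating over $t$, this basis costs at most $\sum_x w(x)c(x)$. The minimax theorem gives the claim. ∎

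### 2.2 Entropy notation

Entropies are in natural units. For a random variable $Y$ and a positive function $g$ on a finite set containing its range, Gibbs' inequality states that
$$H(Y)\le\mathbb E[-\ln g(Y)]+\ln\sum_yg(y).\tag{3}$$
Let $\mu:=\mathrm{Bernoulli}_q(p)$, which has mass $a$ at zero and $p/(q-1)$ at each other element. Thus $-\ln\mu(v)=\ln(1/a)+\Lambda\mathbf 1[v\ne0]$ and $H(\mu)=\Gamma$.

Any $j$ linearly independent combinations of independent $\mu$ variables have joint entropy at least $j\Gamma$. This follows by conditioning on all but $j$ pivot variables.

### 2.3 Types and configurations

We use the following part of the threshold theorem for types.

**Theorem 2.3** ([MRR+20]; [GLM+22, Theorem 2.5]). *Let $Y$ be a random vector in $\mathbb F_q^j$, and let $\gamma>1-R$. Suppose that $H(AY)\ge\gamma\ln q\cdot\operatorname{rank}(A)$ for every matrix $A$. Then, with high probability, a random linear code of rate $R$ contains the columns of an $n\times j$ matrix whose empirical row distribution is the law of $Y$, up to rounding.*

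**Definition 2.4.** Let $V$ be a finite dimensional space over $\mathbb F_q$ with a nonzero linear functional $\chi$, and let $D:=\ker\chi$. A *point* is a vector $x$ with $\chi(x)=1$. A *configuration* is a set $S$ of points together with a random linear functional $\phi$ on $V$.

For a subspace $U$, write $H(U)$ for the entropy of $\phi|_U$. The configuration is *$p$-admissible* if $H(U)\ge\Gamma\dim U$ for every $U\subseteq D$. The *excess* of a vector is $\operatorname{ex}(v):=\Pr[\phi(v)=0]-a$, and $\operatorname{ex}(S):=\sum_{x\in S}\operatorname{ex}(x)$.

By (3),
$$H(\phi(v))\le\mathbb E[-\ln\mu(\phi(v))]=\Gamma-\Lambda\operatorname{ex}(v).\tag{4}$$
In an admissible configuration, every nonzero $v\in D$ therefore has $\operatorname{ex}(v)\le0$. For a $p'$-admissible configuration, excess is always measured with parameter $p'$.

**Lemma 2.5.** *Let $\mathcal C$ be a random linear code of rate $R$. Each statement below holds with high probability.*

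1. *Let $R<1-h_q(p')$ and fix $L$. Any distinct codewords $c_1,\dots,c_L$ and any center $z$ give a $p'$-admissible configuration of $L$ points, with excesses $p'-d(c_i,z)/n$.*
2. *Let $R>1-h_q(p')$ and fix a $p'$-admissible configuration. There are distinct codewords $(c_x)_{x\in S}$ and a center $z$ with $d(c_x,z)/n=p'-\operatorname{ex}(x)+o(1)$.*

*Proof.* At most $(n+1)^{q^j}q^{njh_q(p')}$ matrices of size $n\times j$ have empirical row entropy below $jh_q(p')\ln q$. Each one of rank $j$ has all its columns in $\mathcal C$ with probability at most $q^{-(1-R)nj}$. In part 1, a union bound excludes all of these for $j\le L$. Take the points $(1,c_i-z)$ and their span $V$. Let $\chi$ be the first coordinate and $\phi$ a uniformly chosen other coordinate. Then $D$ is a subcode, so the configuration is admissible.

For part 2, apply Theorem 2.3 to the values of $\phi$ on a basis of $D$. The rows are functionals $\phi_1,\dots,\phi_n$ on $D$ with $(\phi_i(v))_i\in\mathcal C$ for all $v\in D$. Extend them to $V$ so that their empirical law is within $o(1)$ of the law of $\phi$. Fix $x_0\in S$, and put $c_x:=(\phi_i(x-x_0))_i$ and $z:=(-\phi_i(x_0))_i$. The codewords are distinct because $\phi(v)$ has positive entropy for each nonzero $v\in D$. ∎

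Let $E(p,q)$ be the supremum of $\operatorname{ex}(S)$ over $p$-admissible configurations.

**Corollary 2.6.** *We have $K(p,q)\le h_q'(p)\limsup_{p'\downarrow p}E(p',q)$. Conversely, suppose that for all $p'>p$ near $p$ there are $p'$-admissible configurations of bounded size with excess at least $E_0>0$. Then $K(p,q)\ge h_q'(p)E_0$.*

*Proof.* First take $h_q(p')=h_q(p)+\varepsilon-\varepsilon^2$, so that $p'-p\sim\varepsilon/h_q'(p)$. By Lemma 2.5, a bad list of size $L$ has $L(p'-p)\le E(p',q)$.

For the converse, take $h_q(p')=h_q(p)+\varepsilon+\varepsilon^2$. As in [YZ26], pad the configuration with new linearly independent points on which $\phi$ takes independent $\mathrm{Bernoulli}_q(p')$ values. These points have excess zero. Admissibility is preserved because $H(U)\ge H(U\cap V)+H(U\mid V)$ for every subspace $U$ of the enlarged space. Lemma 2.5 now gives a bad list of any size $L$ with $|S|\le L<E_0/(p'-p)$. ∎

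## 3 Lower Bounds

Our first construction takes independent copies of the line distribution of [YZ26].

**Theorem 3.1.** *If $s\ge2$ is an integer with $s(h_q(p)-p)+p^s<h_q(p)$, then $K(p,q)\ge sp\,h_q'(p)$.*

*Proof.* Let $V$ have basis $b_1,t_1,\dots,b_s,t_s$, with $\chi(b_i)=1$ and $\chi(t_i)=0$. Put
$$S:=\{b_i+ct_i:1\le i\le s,\ c\in\mathbb F_q\}.$$
Choose the values $\phi(t_i)$ independently from $\mu$. If $\phi(t_i)=0$, set $\phi(b_i)=0$. Otherwise choose $\phi(b_i)$ uniformly and independently. Each point has excess $p/q$, so $\operatorname{ex}(S)=sp$.

Let $T:=\operatorname{span}\{t_1,\dots,t_s\}$ and $U\subseteq D$. Then
$$H(U)\ge H(U\cap T)+H(U\mid T)\ge\Gamma\dim(U\cap T)+H(U\mid T).$$
Let $U'\subseteq\mathbb F_q^s$ be the projection of $U$ onto the $b_i$ coordinates. It has dimension $j:=\dim U-\dim(U\cap T)$, and its vectors have coordinate sum zero.

Let $f(i)$ be the average rank of the restriction of $U'$ to $i$ coordinates. Rank is submodular, so $f$ is concave. Also $f(0)=0$ and $f(s-1)=f(s)=j$. With $N\sim\mathrm{Bin}(s,p)$, it follows that
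$$\frac{H(U\mid T)}{\ln q}=\mathbb Ef(N)\ge j\,\frac{\mathbb E\min\{N,s-1\}}{s-1}=j\,\frac{sp-p^s}{s-1}\ge jh_q(p).$$
Thus the configuration is admissible. The hypothesis persists for $p'$ near $p$, so Corollary 2.6 applies. ∎

**Corollary 3.2.** *If $p_0\le p<1-1/q$, then $K(p,q)\ge h_q'(p)\,p\Gamma/\kappa-O_{p_0}(1/a)$.*

*Proof.* Put $u:=a\Gamma/\kappa$. Since $h_q'(p)=O_{p_0}(1)$, we may assume that $u$ is large in terms of $p_0$. Take $s:=\lfloor\Gamma/\kappa-1/a\rfloor$. Then
$$s(\Gamma-p\ln q)\le s\kappa\le\Gamma-\frac\kappa a,\qquad p^s\ln q\le e^{2-u}\frac\Gamma p=\frac{ue^{2-u}}p\cdot\frac\kappa a<\frac\kappa a.$$
Adding these inequalities verifies the hypothesis of Theorem 3.1. ∎

The second construction gives the lower bound in Theorem 1.4.

**Proposition 3.3.** *Let $q=m^2$ for a prime power $m>2$, and let $p=1-1/(2m)$. At every fixed positive rate, with high probability, a random linear code has $q+m$ codewords in a ball of radius $pn$.*

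*Proof.* Fix $\xi\in\mathbb F_q\setminus\mathbb F_m$. Let $V=\mathbb F_q^3$ and $\chi(x)=x_1+\xi x_2$. Let $S$ consist of the $q+m$ points $x/\chi(x)$ with $x\in\mathbb F_m^3$ and $(x_1,x_2)\ne0$.

With probability $1-1/q$, take $\phi(x)=c(u_1x_1+u_2x_2+x_3)$, where $c\in\mathbb F_q^*$ and $u_1,u_2\in\mathbb F_m$ are uniform and independent. On the basis $(0,0,1),(-\xi,1,0)$ of $D$, this functional has values $(c,c(u_2-\xi u_1))$, which are uniform on $\mathbb F_q^*\times\mathbb F_q$. With the remaining probability, take a functional whose values on this basis are uniform on $\{0\}\times\mathbb F_q$.

Then $\phi|_D$ is uniform, so the configuration is $p'$-admissible for every $p'$. Each point is a zero of $\phi$ with probability at least $(1-1/q)/m>1-p$. Apply Lemma 2.5 with $p'$ close to $1-1/q$. ∎

## 4 Upper Bounds for Average Radius List Decoding

In the statements about configurations in Sections 4–7, $q$ and $\lambda$ exceed a large absolute constant. We fix a $p$-admissible configuration and discard its points of nonpositive excess. Our first bound is the following.

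**Theorem 4.1.** *If $a\ge q^{-1/10}$, then $\operatorname{ex}(S)\le200\,\Gamma/\omega$.*

The lemmas of this section do not assume $a\ge q^{-1/10}$.

Define the *deficiency* of a subspace by $\Delta(U):=\Gamma\dim U-H(U)$. Since $H(U)\ge H(U\cap D)$, we have $\Delta(U)\le\Gamma$. For $\eta\in\{2^j\kappa:j\in\mathbb Z\}$, let $F_\eta$ be a subspace attaining
$$\Phi(\eta):=\max_U\big(\Delta(U)-\eta\dim U\big)\in[0,\Gamma].$$
The *layers* are the sets $S_\eta:=S\cap(F_{\eta/2}\setminus F_\eta)$.

**Lemma 4.2.** *For every subspace $U$,*
$$H(U\mid F_\eta)\ge(\Gamma-\eta)\dim\big((U+F_\eta)/F_\eta\big).\tag{5}$$
*Every $x\notin F_\eta$ has $\operatorname{ex}(x)\le\eta/\Lambda$. The layers cover $S$, are empty for $\eta>2\Gamma$, and satisfy, for each $\eta_0$,*
$$\sum_{\eta\ge4\eta_0}\eta\operatorname{rk}(S_\eta)\le4\Phi(\eta_0)\le4\Gamma.\tag{6}$$

*Proof.* Comparing $F_\eta$ with $U+F_\eta$ gives (5), and (4) then bounds the excess. Thus each $x\in S$ belongs to $F_\eta$ for small $\eta$, while $F_\eta=0$ for $\eta>\Gamma$. Finally, $\Phi(\eta/4)-\Phi(\eta/2)\ge\frac\eta4\dim F_{\eta/2}$, and these differences telescope. ∎

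A *level* is a subset of $S$ on which $\max\operatorname{ex}\le2\min\operatorname{ex}+\omega/\Lambda$. Each $S_\eta$ splits into at most $2+(\log_2(\eta/\omega))_+$ levels.

We next bound the excess of collinear points. A *line* is a two dimensional subspace $\ell\not\subseteq D$, and its *direction* is a vector spanning $\ell\cap D$. Put $\delta(\ell):=a-\Pr[\phi|_\ell=0]$. This is nonnegative, because the direction has nonpositive excess. For a nonempty set $P$ of points on $\ell$,
$$\operatorname{ex}(P)=\iota-|P|\delta(\ell)\le p,\tag{7}$$
where $\iota\le p+\delta(\ell)$ is the probability that $\phi|_\ell$ is nonzero and has a zero in $P$.

Let $c\in\ell$ be nonzero. If $P$ avoids $\operatorname{span}\{c\}$, then $\iota\le\Pr[\phi(c)\ne0]$. Moreover, for $v\in\ell\setminus\operatorname{span}\{c\}$,
$$H\big(\phi(v)\mid\mathbf 1[\phi(c)=0]\big)\le\Gamma+\Lambda\delta(\ell)-\omega\Pr[\phi(c)\ne0].\tag{8}$$
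To see this, use (3) with $g=\mu$ when $\phi(c)=0$ and with uniform $g$ otherwise. The latter has cost $\ln q=\ln(1/a)+\Lambda-\omega$.

**Lemma 4.3.** *Let $P\subseteq S\setminus F_\eta$ have rank at most two. Then*

1. *$\operatorname{ex}(P)\le3\eta/\omega$;*
2. *$\operatorname{ex}(P)\le5\eta/\Lambda$ if $|P|\le\sqrt\lambda$;*
3. *$\operatorname{ex}(P)\le3\eta+a\Lambda+2|P|/q$.*

*Proof.* By Lemma 4.2, we may assume that $P$ spans a line $\ell$. Let $c$ span $\ell\cap F_\eta$ if this intersection is nonzero, and take $c\in P$ otherwise. Fix $v\in\ell\setminus\operatorname{span}\{c\}$. In both cases, (4) and (5) give
$$H(\phi(v)\mid\phi(c))\ge\Gamma-2\eta.$$
Put $P':=P\setminus\{c\}$, $m:=|P'|$ and $\delta:=\delta(\ell)$, and let $\iota$ refer to $P'$. Passing to $P'$ loses excess at most $\eta/\Lambda$.

For part 1, (8) gives $\omega\iota\le2\eta+\Lambda\delta$. If $m\ge\Lambda/\omega$, then $\operatorname{ex}(P')\le2\eta/\omega$ by (7). Otherwise $\operatorname{ex}(P')\le m\eta/\Lambda\le\eta/\omega$.

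For part 2, note that when $\phi(c)\ne0$, exactly $m$ values of $\phi(v)$ create a zero in $P'$. In (3), give these values weight $\frac p{q-1}(1+\frac{\lambda-1}m)$ and the others weight $\frac p{q-1}$. The weights sum to one. Use $\mu$ when $\phi(c)=0$. We obtain $\Gamma-2\eta\le\Gamma+\Lambda\delta-\Lambda\iota/2$. Hence $\operatorname{ex}(P')\le4\eta/\Lambda$ for $m\ge2$, and the case $m=1$ follows from Lemma 4.2.

For part 3, give weight $e$ to the values that create a zero in $P'$ and weight $1$ to the others. Then $\Gamma-2\eta\le\ln q+2m/q-\iota$. Apply (1) and (7). ∎

Larger sets are handled by passing to a densest subset. Related minimality arguments appear in [AGL24, CZ25].

**Definition 4.4.** Let $P\subseteq S$ span a space $U$ of dimension $r$. Let $2\le k<r$ and $0<\beta\le\min\{k/8,(r-k)/4\}$. A probability distribution $\nu$ on $P$ is *$(k,\beta)$-round* if every subspace $W\subseteq U$ satisfies
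$$\nu(W)\le\frac{(\dim W-k)_++\beta}{r-k+\beta}.$$

**Lemma 4.5.** *Let $2\le k\le k'$ and $0<\beta\le\min\{k/8,(k'+1-k)/4\}$. Give positive weights $w$ to $A\subseteq S$. Suppose that each subset of rank at most $k'$ has weight at most $\beta B$, and that $w(A)>B\max\{\beta,\operatorname{rk}(A)\}$. Then some $P\subseteq A$ of rank $r>k'$ has $w(P)>B(r-k)$, and $w/w(P)$ is $(k,\beta)$-round on $P$.*

*Proof.* Choose $P$ to maximize $w(P)/((\operatorname{rk}(P)-k)_++\beta)$. The maximum exceeds $B$, so $r>k'$. Comparing $P$ with $P\cap W$ proves roundness. ∎

For a round $\nu$, put
$$\alpha:=\max_x\nu(x),\qquad y_0:=\frac\omega{8\Lambda},\qquad\rho:=a^{1-2/k}\lambda^{-1/8},$$
$$\sigma:=\sum_x\nu(x)\operatorname{ex}(x)+\frac p4\min\Big\{\frac\omega\Lambda,\frac1r\Big\}.$$
For a functional $\psi$ on $U$, let $y(\psi):=\nu(\ker\psi)$. Let $y^*(\psi)$ be the largest mass of a subspace of $\ker\psi$ of dimension less than $k$. Roundness gives $y^*(\psi)\le\beta/(r-k+\beta)\le1/5$. Call $\psi$ *exceptional* if
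$$y_0<y(\psi)<\min\{1/2,\ y^*(\psi)+\rho\}.$$
The next lemma is our main tool. It shows that a round set can occur only if the exceptional functionals contribute enough zeros. We write $\phi$ also for $\phi|_U$.

**Lemma 4.6.** *For any partition of the exceptional functionals into $X_1$ and $X_2$,*
$$\sigma\le\mathbb E\big[y(\phi)\mathbf 1[\phi\in X_1]\big]+J,\qquad J:=q^{1-r}\sum_{\psi\in X_2}y(\psi)\lambda^{ry(\psi)}.$$

*Proof.* Fix a subspace $W\subseteq U$ of dimension $k$. The weights $(r-k+\beta)\nu$ satisfy the hypothesis of Lemma 2.2 in $U/W$. If $\psi$ vanishes on $W$, its expected number of nonzero values on the resulting random basis is at most $(r-k+\beta)(1-y(\psi))$. Jensen's inequality gives
$$\sum_{\psi|_W=0}\lambda^{-(r-k+\beta)(1-y(\psi))}\le\Big(1+\frac{q-1}\lambda\Big)^{r-k}=a^{k-r}.\tag{9}$$
This is a discrete Brascamp–Lieb estimate; such estimates are applied to list recovery in [BCDZ25].

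Now generate $W$ from $k$ successive samples of $\nu$, each conditioned to lie outside the span of the earlier ones. A functional $\psi$ vanishes on $W$ with probability at least $z^k$, where $z:=(y-y^*)/(1-y^*)$.

Call $\psi$ *rich* if $y>y_0$ and $\psi$ is not exceptional. Every rich $\psi$ satisfies
$$z^k\ge a^{k-2}\lambda^{-k(1-y)/4}.$$
Indeed, if $y<1/2$, this follows from $z\ge\rho$. If $y\ge1/2$, then $1-z\le\frac54(1-y)\le\frac58$, so $z\ge e^{-2(1-z)}\ge\lambda^{-(1-y)/4}$.

Put $\vartheta:=\frac14\min\{(r-1)\omega,\Lambda\}$ and $t:=(r-1)\Lambda-\vartheta$. We have $r-k+\beta+k/4\le r-5/4\le t/\Lambda$. Averaging (9) over $W$ therefore yields
$$\sum_{\psi\text{ rich}}e^{-t(1-y(\psi))}\le a^{2-r}.$$
Using $q/\lambda=e^{-\omega}/a$, $r\ge3$ and (2), we also have
$$q^{r-1}e^{-t(1-y_0)}\le a^{1-r}e^{-5(r-1)\omega/8}\le pa^{1-r}.$$

For a functional $u$ on $U\cap D$, let $Y(u)$ be the maximum of $y_0$ and the values $y(\psi)$ over its extensions $\psi\notin X_1$. Summing over these extensions,
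$$e^{tY(u)}\le e^{ty_0}+\sum_{\psi\text{ rich}}e^{ty(\psi)}+\sum_{\psi\in X_2}\big(e^{ty(\psi)}-1\big).$$
Since $e^{ty}-1\le ty\lambda^{ry}$, the two preceding bounds give
$$\sum_ue^{-t(1-Y(u))}\le a^{1-r}(1+tJ).$$
By admissibility and (3),
$$(r-1)\Gamma\le H(U\cap D)\le t(1-\mathbb EY)+(r-1)\ln(1/a)+tJ.$$
By (1), this rearranges to $\mathbb EY\le a-p\vartheta/t+J$. Finally, $y(\phi)\le Y$ unless $\phi\in X_1$, and $\mathbb Ey(\phi)=a+\sum_x\nu(x)\operatorname{ex}(x)$. The claim follows from $\vartheta/t\ge\frac14\min\{\omega/\Lambda,1/r\}$. ∎

When $a\ge q^{-1/10}$, we always use $k=k'=2$, $\beta=1/4$ and $X_2=\varnothing$. Lemma 4.5 then gives $w(P)>Br/3$. Since $\lambda\ge q^{9/10}$, we have $\rho\le y_0/2$. Thus an exceptional functional vanishes at a point of mass at least $y_0/2$ and has $y\le2\alpha$. Lemma 4.6 becomes
$$\sigma\le2\alpha\Pr[\phi\text{ is exceptional}].\tag{10}$$

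*Proof of Theorem 4.1.* Put $B:=50\eta/\omega$, and suppose that $\operatorname{ex}(S_\eta)>B\operatorname{rk}(S_\eta)$. Lemmas 4.3 and 4.5, with $w=\operatorname{ex}$, give a round distribution with $\alpha<3\omega/(50\Lambda r)$. By Markov's inequality, $\Pr[y(\phi)<1/2]\le2p$. So (10) gives
$$\frac{p\omega}{4\Lambda r}\le\sigma\le4p\alpha<\frac{12p\omega}{50\Lambda r},$$
a contradiction. Summing the layer bounds by (6) proves the theorem. ∎

## 5 A Stronger Average Radius Upper Bound

In this section $a\ge q^{-1/10}$. We prove a bound that matches Corollary 3.2.

**Theorem 5.1.** *If $p\ge p_0$ and $q$ is large in terms of $p_0$, then $\operatorname{ex}(S)\le p\Gamma/\kappa+O_{p_0}(1/a)$.*

We first sharpen (10) and use it to handle sets with few points on each line. We then count the lines with many points.

**Lemma 5.2.** *Suppose that $p\ge1/q$. Let $\nu$ be $(2,1/4)$-round on a subset of $S\setminus F_\eta$, with $\alpha\le1/(4r)$. Then $\sigma\le16\alpha(\eta r+q^{-1/3})/\Lambda$.*

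*Proof.* Roundness implies $\nu(W)\le\dim W/r$. By Lemma 2.2, there is a random basis of $U$ containing each $x$ with probability at most $r\nu(x)$. An exceptional functional has a zero on this basis with probability at most $2r\alpha\le1/2$. Hence we can fix a basis $I$ such that the set $X'$ of exceptional functionals with no zero in $I$ satisfies
$$\Pr[\phi\in X']\ge\tfrac12\Pr[\phi\text{ is exceptional}].$$

Choose $I'\subseteq I$ forming a basis of $(U+F_\eta)/F_\eta$, and let $j:=|I'|$. Condition on $\phi|_{F_\eta}$. Give each of its $q^j$ extensions $\psi$ the weight $\prod_{x\in I'}\mu(\psi(x))$, multiplied by $\sqrt q$ if $\psi|_U\in X'$.

Each extension of the latter kind vanishes at one of the at most $2/y_0$ points of mass at least $y_0/2$. These points lie outside $F_\eta$, so there are at most $2q^{j-1}/y_0$ such extensions. Each has weight at most $q^{1/2-j}$. Since $\Lambda\le2\ln q$, the total weight is at most $1+2/(y_0\sqrt q)\le1+q^{-1/3}$. By (3), (4) and (5),
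$$j(\Gamma-\eta)\le j\Gamma-\tfrac12\ln q\cdot\Pr[\phi\in X']+q^{-1/3}.$$
So $\phi$ is exceptional with probability at most $8(\eta r+q^{-1/3})/\Lambda$. Apply (10). ∎

For the next two lemmas, assume the hypotheses of Theorem 5.1. Implied constants may depend on $p_0$, and $o(\cdot)$ refers to $q\to\infty$.

**Lemma 5.3.** *If $S'\subseteq S$ has at most $\sqrt\lambda$ points on each line, then $\operatorname{ex}(S')\le p\Phi(\kappa)/\kappa+O(1/a)$.*

*Proof.* Put $C_1:=400/p_0$ and $B:=C_1\eta/\Lambda$. We claim that each level $A\subseteq S'\cap S_\eta$ has $\operatorname{ex}(A)\le B\operatorname{rk}(A)$. Otherwise, Lemmas 4.3 and 4.5 give a round subset whose largest excess $M$ satisfies $\alpha\le3M/(Br)\le3/(C_1r)$.

By (10), $\sigma\le2\alpha<p/(4r)$. The minimum in the definition of $\sigma$ is therefore $\omega/\Lambda$. Since $A$ is a level, $\sigma\ge\frac{p_0}4\max\{M,\omega/\Lambda\}$. As $q^{-1/3}\le\omega$, Lemma 5.2 gives
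$$\sigma\le\frac{48}{C_1}\Big(M+\frac\omega\Lambda\Big)\le\frac{384}{400}\sigma.$$
This contradiction proves the claim.

A layer has $O(\ln(2/a))$ levels if $\eta<4\kappa$, and $O(\ln(2/a)+\ln\ln q)$ levels otherwise. Since $\Lambda\ge0.9\ln q$, summing by (6) gives
$$\operatorname{ex}(S')\le O(\ln(2/a))+O\Big(\frac{\ln\ln q}{\ln q}\Big)\Phi(\kappa).$$
For large $q$, the coefficient of $\Phi(\kappa)$ is below $p_0\le p/\kappa$. ∎

**Lemma 5.4.** *Let $\ell_1,\dots,\ell_s$ be distinct lines with $\delta:=\sum_i\delta(\ell_i)\le q^{-1/3}$. Their directions $t_i$ are linearly independent. The joint law of the indicators $\zeta_i:=\mathbf 1[\phi|_{\ell_i}=0]$ is within total variation $o(a)$ of independent indicators of mean $a$.*

*Proof.* Consider any linearly independent subfamily of the directions. By (4) and admissibility, the joint law of their values has relative entropy at most $\Lambda\delta$ from a product of copies of $\mu$. By Pinsker's inequality, the total variation distance is at most $\sqrt{\Lambda\delta}=o(a)$. Also, $\zeta_i$ differs from $\mathbf 1[\phi(t_i)=0]$ with probability at most $\delta(\ell_i)$. It remains to prove linear independence.

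Suppose that two lines have proportional directions. Then $\phi$ vanishes on both with probability at least $a-\delta$. Their sum meets $D$ in a two dimensional space $W$. Apply (3) with weight $a$ at zero and $p/(q^2-1)$ elsewhere. We obtain
$$H(W)\le\ln\tfrac1a+(p+\delta)(\Lambda+\ln(q+1))=2\Gamma-\kappa+o(a)<2\Gamma,$$
contrary to admissibility.

A minimal dependence thus expresses one direction as a combination of at least two independent ones, with nonzero coefficients. Under the product law, such a combination vanishes with probability at most $\sum_v\mu(v)^2\le a^2+1/q$. This gives $a-\delta\le a^2+o(a)$, which is impossible because $a-a^2=ap$. ∎

*Proof of Theorem 5.1.* By (7), at most one point $c^*$ of $V$ has excess above $p/2$. If it belongs to $S$, remove it, losing excess at most $p$. Every nonzero vector $c$ that is not a multiple of $c^*$ has $\Pr[\phi(c)\ne0]\ge p/2$.

As long as some line contains more than $\sqrt\lambda$ remaining points, remove those points. This produces sets $P_i$ on distinct lines $\ell_i$, and a remainder covered by Lemma 5.3. By (7), $\operatorname{ex}(P_i)\le p$ and $\delta(\ell_i)\le q^{-0.45}\iota_i$.

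**Lines through $c^*$.** Put $u:=\Pr[\phi(c^*)\ne0]$. Each such line has $\operatorname{ex}(P_i)\le\iota_i\le u$. If their total excess exceeds $2/\omega$, choose $s$ of them with $2/\omega<su\le2/\omega+1$. Lemma 5.4 applies, so their directions are independent. Admissibility and (8) give
$$s\Gamma\le\ln2+\sum_i\big(\Gamma+\Lambda\delta(\ell_i)-\omega u\big).$$
Hence $su\omega\le\ln2+o(1)$, a contradiction. These lines contribute at most $2/\omega\le4/a$.

**The other lines.** Take any $s\le q^{0.11}$ of them, so that Lemma 5.4 applies. For a subspace $F$, put
$$G_i:=F+\sum_{j\le i}\ell_j,\qquad Z_i:=F+\sum_{j\le i,\ \zeta_j=1}\ell_j.$$
Let $d_i:=\dim(G_i/G_{i-1})$, $d:=\sum_id_i$ and
$$b_i:=\Pr[\zeta_i=1\text{ and }\ell_i\cap Z_{i-1}\ne\ell_i\cap G_{i-1}].$$
Then $\mathbb E\dim(Z_i/Z_{i-1})\ge(a-\delta(\ell_i))d_i+b_i$. The restriction $\phi|_F$ and the indicators determine $\phi|_{Z_s}$. Also, $H(\zeta_i)\le\kappa+\delta(\ell_i)\ln q$ by (3). Therefore
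$$H(G_s)\le H(F)+s\kappa+\Big(pd-\sum_ib_i\Big)\ln q+o(\kappa).$$
Since $\Gamma-p\ln q\ge\kappa-2/q$ and $d\le2q^{0.11}$, we conclude that
$$\Gamma\ge\Delta(G_s)\ge\Delta(F)+(d-s-1)\kappa+\ln q\sum_ib_i.\tag{11}$$

First take $F=0$. The directions are independent, so $d\ge s$, and (11) gives $\sum_ib_i\le2$. If $d_i<2$, choose a nonzero $c\in\ell_i\cap G_{i-1}$. The event $c\notin Z_{i-1}$ depends only on $\zeta_1,\dots,\zeta_{i-1}$, and has probability at least $\Pr[\phi(c)\ne0]\ge p/2$. Lemma 5.4 gives $b_i\ge ap/4$. Thus $d_i<2$ for at most $8/(ap)$ indices.

The remaining $s'$ lines form a direct sum. Apply (11) to them with $F=F_\kappa$. Now $d\ge2s'-\dim F_\kappa$, so $\Gamma\ge\Phi(\kappa)+(s'-1)\kappa$. Hence
$$s\le\frac{\Gamma-\Phi(\kappa)}\kappa+1+\frac8{ap}.$$
The right side is $o(q^{0.11})$, so it bounds the number of all these lines. Each contributes at most $p$. On adding the bound of Lemma 5.3, the terms containing $\Phi(\kappa)$ cancel. ∎

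*Proof of Theorem 1.2.* If $q$ is bounded in terms of $p_0$, then $K(p,q)$ and the main term are both $O_{p_0}(1/a)$, by Theorem 2.1 and $\kappa\ge ap$. Otherwise, Theorem 5.1 and Corollaries 2.6 and 3.2 give
$$K(p,q)=h_q'(p)\,p\Gamma/\kappa+O_{p_0}(1/a).$$
Here $h_q'(p)=1+O_{p_0}(\ln(2/a)/\ln q)$, $\Gamma=\kappa+p\ln(q-1)$ and $\ln(2/a)/\kappa=O_{p_0}(1/a)$. So the first term is $p^2\ln q/\kappa+O_{p_0}(1/a)$, as required. ∎

## 6 Upper Bounds at Low Rate

We now treat configurations with $a\le q^{-1/10}$. In this range $p\ge1/2$, $\lambda\le2qa$ and $\Lambda\le\ln q$.

**Theorem 6.1.** *We have $\operatorname{ex}(S)=O((\ln q)^6/a)$.*

Put $k_0:=\lceil32\ln q/\Lambda\rceil\le33\ln q/\Lambda$. We first find round subsets whose exceptional functionals have few zeros.

**Lemma 6.2.** *Let $a^{1/3}\le\theta\le1/12$, and give positive weights $w$ to $A\subseteq S$. Suppose that each subset of rank at most two has weight at most $B$, and that $w(A)>2\theta^{-3}B\operatorname{rk}(A)$. Then there is a set $P\subseteq A$ of rank $r$ such that $w(P)>Br$, the distribution $w/w(P)$ is round on $P$, and every exceptional functional has $y\le8\theta k_0/r$.*

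*Proof.* We apply Lemma 4.5 with $\beta=\theta k$ in one of three ways. In each case $r-k\ge r/4$, which gives $w(P)>Br$ and $y^*\le4\theta k/r$.

**Case 1.** Some subset of rank at most three has weight above $B/\theta$ times its rank. Apply the lemma to it with $k=k'=2$ and threshold $B/\theta$. Then $r=3$, and every nonzero functional has $y\le\beta=2\theta$.

**Case 2.** Case 1 fails, but some subset of rank at most $2k_0$ has weight above $B/\theta^2$ times its rank. Apply the lemma to it with $k=k'=3$ and threshold $B/\theta^2$. An exceptional functional has $y\le12\theta/r+a^{1/3}\le8\theta k_0/r$.

**Case 3.** Both cases fail. Then $\operatorname{rk}(A)>2k_0$. Apply the lemma to $A$ with $k=k_0$, $k'=2k_0$ and threshold $2B/\theta^3$. Here $\rho\le a\lambda^{-1/16}\le y_0/2$, so an exceptional functional has $y\le2y^*\le8\theta k_0/r$. ∎

**Lemma 6.3.** *Let $P\subseteq S\setminus F_\eta$ be as in the conclusion of Lemma 6.2, and let $16/q\le\gamma\le\sigma$. Then*
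$$\theta k_0\ge\frac\gamma{32(a\Lambda+\eta)}\qquad\text{and}\qquad\frac1{\alpha r}=O\Big(\frac{a\Lambda+\eta}{\gamma^2\ln(\gamma q)}+\frac{\Lambda q^{264\theta}}\gamma\Big).$$

*Proof.* Put $M:=\gamma q/4$ and $y_1:=\gamma\ln M/(4r(a\Lambda+\eta))$. Let $X_1$ consist of the exceptional functionals with $y\le y_1$, and set $f(\psi):=y(\psi)\mathbf 1[\psi\in X_1]/y_1\in[0,1]$.

Condition on $\phi|_{F_\eta}$, and let $q^j$ be its number of extensions to $U+F_\eta$. The average of $y$ over these extensions is $1/q$. Using (5), and (3) with weights $M^f\le1+Mf$, we obtain
$$j(\Gamma-\eta)\le-\ln M\cdot\mathbb Ef(\phi)+j\ln q+\frac M{qy_1}.$$
Since $\ln q-\Gamma\le a\Lambda$ and $j\le r$, this gives $y_1\mathbb Ef(\phi)\le\gamma/2$. Lemma 4.6 then forces $J\ge\gamma/2$. In particular, $X_2$ is nonempty, so $y_1\le8\theta k_0/r$. This proves the first bound.

A uniform functional takes pairwise independent values at distinct points. Hence
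$$q^{-r}\sum_\psi(y(\psi)-1/q)^2\le\alpha/q.$$
On $X_2$ we have $y>y_0\ge2/q$, and so $q^{1-r}\sum_{X_2}y^2\le4\alpha$. Splitting at $y=1/(r\Lambda)$ gives
$$\frac\gamma2\le J\le4\alpha\max_{X_2}\frac{\lambda^{ry}}y\le4\alpha\Big(\frac e{y_1}+r\Lambda q^{264\theta}\Big).$$
The second bound follows from $\ln M\ge\frac12\ln(\gamma q)$. ∎

*Proof of Theorem 6.1.* Take $\theta:=1/(264\ln q)$ and $B:=C_2\Lambda\eta/a$, where $C_2$ is a large constant. Suppose that a level $A\subseteq S_\eta$ has $\operatorname{ex}(A)>2\theta^{-3}B\operatorname{rk}(A)$. Lemmas 4.3 and 6.2 give a round subset $P$ with $\operatorname{ex}(P)>Br$. Let $M$ be its largest excess.

Since $\sigma>0$, Lemma 4.6 shows that an exceptional functional exists. Thus $y_0<1/(r\Lambda)$, which implies $1/r\ge\omega/\Lambda$. It follows that $\sigma\ge\max\{M/8,a/(16\Lambda)\}$. Consequently $\sigma q\ge\sqrt\lambda$ and $M/\sigma\le16\min\{1,\eta/a\}$. Lemma 6.3 with $\gamma=\sigma$ gives
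$$\frac{\operatorname{ex}(P)}r=\frac M{\alpha r}=O\Big(\frac M\sigma\Big(\Lambda+\frac\eta a\Big)\Big)=O\Big(\frac{\Lambda\eta}a\Big).$$
This is a contradiction for large $C_2$.

Each layer has $O(\ln q)$ levels. Hence $\operatorname{ex}(S_\eta)=O((\ln q)^5\eta\operatorname{rk}(S_\eta)/a)$, and (6) completes the proof. ∎

*Proof of Theorem 1.3.* For part 2, use Theorem 6.1 and Corollary 2.6. If $q$ or $\lambda$ is bounded, then $q=O(1/a)$, and Theorem 2.1 suffices.

Part 1 asserts that $K(p,q)=\Theta(h_q(p)\Gamma/\kappa)$. For bounded $q$, we have $\Gamma/\kappa=\Theta(1)$, and Theorem 2.1 applies. Assume that $q$ is large.

Suppose that $p\ge1/2$. Then $1/a=O(\ln q/\kappa)$, so Theorem 1.2 gives the upper bound. Together with $K(p,q)=\Omega(1/a)$ from Theorem 2.1, it also gives the lower bound.

Suppose that $p<1/2$. Then $\kappa=O(p\omega)$ and $\Gamma/2\le p\Lambda\le\Gamma$. Theorem 4.1 and Corollary 2.6 give
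$$K(p,q)\le200h_q(p)\Lambda/\omega=O(h_q(p)\Gamma/\kappa).$$
If $\Gamma/\kappa\le6$, the lower bound follows from $K(p,q)\ge h_q(p)$. Otherwise take $s:=\lfloor\Gamma/(2\kappa)\rfloor$ in Theorem 3.1. Its hypothesis holds because $s(h_q(p)-p)\le h_q(p)/2$ and $p^s<h_q(p)/2$. ∎

## 7 Optimal Uniform List Size for List Decoding

We finish by counting points whose excess is bounded below. Lemmas 4.5 and 6.2 are now applied with unit weights.

**Proposition 7.1.** *Suppose that every point of $S$ has excess at least $\gamma$, where $0<\gamma\le a$. Put $\varepsilon_1:=\gamma h_q'(p)$, and assume that $(\ln q)/q\le\varepsilon_1\le1$. Then $|S|=O(1/\varepsilon_1^2)$. If $a\ge q^{-1/10}$ and $\varepsilon_1\ge q^{-1/5}$, then $|S|\le400/\varepsilon_1$.*

*Proof.* Assume that $S$ is nonempty. By (7), each line contains at most $1/\gamma$ points of $S$. Applying (4) to a basis in $S$ and using $\Delta\le\Gamma$ gives $\operatorname{rk}(S)\le1/\varepsilon_1$.

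**Case 1: $a\ge q^{-1/10}$ and $\varepsilon_1<q^{-1/5}$.** By (1) and (2), $\Lambda/\omega\le q^{1/5}$. Theorem 4.1 gives $|S|\le200\Lambda/(\omega\varepsilon_1)\le200/\varepsilon_1^2$.

**Case 2: $a\ge q^{-1/10}$ and $\varepsilon_1\ge q^{-1/5}$.** Since $\gamma\le p$, we have $h_q(p)\ge ph_q'(p)\ge\varepsilon_1$. This forces $p\ge1/q$, so $h_q'(p)\le2$ and $1/\gamma\le\sqrt\lambda$. By Lemma 4.3, each line contains at most $5\eta/(\Lambda\gamma)$ points of $S_\eta$. A nonempty layer has $\eta\ge\Lambda\gamma\ge q^{-1/3}$.

Put $B:=100\eta/(\Lambda\gamma)$. If $|S_\eta|>B\operatorname{rk}(S_\eta)$, Lemma 4.5 gives a round subset with $\alpha<3/(Br)\le1/(4r)$. Lemma 5.2 then yields
$$\gamma\le\sigma\le32\alpha\eta r/\Lambda<\gamma,$$
a contradiction. By (6), $|S|\le400\Gamma/(\Lambda\gamma)\le400/\varepsilon_1$.

**Case 3: $a<q^{-1/10}$.** Here $\varepsilon_1\le\gamma\le a$ and $\gamma q\ge\ln q$. If $\gamma\le a/(\ln q)^6$, Theorem 6.1 gives $|S|=O(1/\gamma^2)$. So assume that $\gamma>a/(\ln q)^6$. Then $\lambda\le(\gamma q)^8$. Choose a layer parameter $\eta_0\in[\gamma q^{0.01},2\gamma q^{0.01})$, and note that $a\Lambda\le\eta_0$.

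By part 3 of Lemma 4.3, each line contains at most $B:=16q^{0.01}$ points of $S\setminus F_{\eta_0}$. With $\theta:=q^{-0.02}$, a subset supplied by Lemma 6.2 would violate the first bound of Lemma 6.3. Therefore
$$|S\setminus F_{\eta_0}|\le32q^{0.07}\operatorname{rk}(S)\le1/\varepsilon_1^2.$$

Every other point belongs to a layer with $\eta>\eta_0$. For such a layer, take $\theta:=10^{-5}$ and $B:=C_3\eta/(\gamma^2\Lambda)\ge1/\gamma$. By the second bound of Lemma 6.3, a subset $P$ supplied by Lemma 6.2 would satisfy
$$B<\frac{|P|}r=O\Big(\frac\eta{\gamma^2\Lambda}+\frac{\Lambda q^{0.003}}\gamma\Big)=O\Big(\frac\eta{\gamma^2\Lambda}\Big).$$
This is impossible for a large constant $C_3$. Hence $|S_\eta|\le2\theta^{-3}B\operatorname{rk}(S_\eta)$. By (6), these layers contain $O(\Gamma/(\gamma^2\Lambda))=O(1/\varepsilon_1^2)$ points. ∎

*Proof of Theorem 1.4.* Theorem 2.1 gives both upper bounds for bounded $q$. For large $q$ with $\varepsilon q\le6\ln q$, it gives part 1, and part 2 is vacuous. So assume that $q$ is large and $\varepsilon q>6\ln q$.

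Choose $p'\in(p,1-1/q)$ with $h_q(p')=h_q(p)+\varepsilon/2$. Let $a,\lambda,\Lambda$ refer to $p'$. Put $v:=1-1/q-p'$ and $u:=\min\{p'-p,v\}$. We claim that $uh_q'(p')\ge\varepsilon/6$.

If $u=v$, concavity gives $uh_q'(p')\ge1-h_q(p')\ge\varepsilon/2$. Otherwise $u=p'-p$. Bounding binary relative entropy by the $\chi^2$ divergence gives
$$\frac\varepsilon2\ln q\le u\Lambda+\frac{u^2}a+\frac{u^2}{p'}.$$
Also, $\Lambda=\ln(qa)+\ln(1+v/p')\ge u/a+u/(2p')$. The right side above is therefore at most $3u\Lambda$, which proves the claim.

Set $\gamma:=\varepsilon/(6h_q'(p'))\le u\le a$. By Lemma 2.5, with high probability, any $L$ codewords in a ball of radius $pn$ give a $p'$-admissible configuration with all excesses at least $\gamma$. We have $a\ge1-h_q(p')\ge\varepsilon/2$, so $\lambda\ge qa$ is large. Proposition 7.1 with $\varepsilon_1=\varepsilon/6$ proves part 1. If $q\ge\varepsilon^{-11}$, then $a\ge q^{-1/10}$ and $\varepsilon_1\ge q^{-1/5}$, which proves part 2.

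For the converse, choose a power of two $m$ with $1/(10\varepsilon)<m\le1/(5\varepsilon)$. Take $q=m^2$ and $p=1-1/(2m)$. By (1), $1-h_q(p)=(1+o(1))/(4m)>\varepsilon$ for small $\varepsilon$, so the rate is positive. Proposition 3.3 gives more than $m^2>1/(100\varepsilon^2)$ codewords in one ball. ∎
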